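\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ord}{Ord}

\begin{document}

\title[Iterated Mazur satellites and torsion order]{Iterated Mazur satellites, torsion order, and the Upsilon invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's theorem that the iterated Mazur satellites of a certain topologically slice knot are a basis of an infinite-rank summand of the smooth concordance group. No knot Floer complex is computed. The main step is the observation that $\Upsilon_K(2/(k+1))$ is determined by $\tau(K)$ as soon as $k$ is at least the torsion order of $K$.
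\end{abstract}
\maketitle

\section{Introduction}
Oriented knots in $S^3$, taken up to smooth concordance, form an abelian group $\mathcal{C}$ under connected sum. The inverse of $K$ is its reversed mirror image $-K$. A knot is \emph{topologically slice} if it bounds a locally flat disk in $B^4$.

A \emph{pattern} is a knot $P$ in a solid torus. Tying the solid torus into a knot $K$ with the Seifert framing produces the \emph{satellite} $P(K)$, and $K\mapsto P(K)$ descends to a self-map of $\mathcal{C}$. We write $M$ for the Mazur pattern, drawn in Figure 1 of \cite{Che20}. It has winding number one, it sends the unknot to the unknot, and changing one positive crossing at its clasp turns it into the core of the solid torus. Feller, Park and Ray asked the following.

\begin{que}[Question 1.7 of \cite{FPR19}]\label{que}
Is there a knot $K$, preferably topologically slice, whose iterated satellites $M^n(K)$, $n\geq 0$, are a basis of a summand of $\mathcal{C}$?
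\end{que}

Ray had used the $\tau$-invariant to distinguish the iterates of suitable knots \cite{Ray15}, and Levine had computed $\tau(M(K))$ for all $K$ \cite{Lev16}. Chen first found companions with infinitely many independent iterates \cite{Che19}, and then settled the question with the theorem that we reprove here.

\begin{thm}[Chen \cite{Che20}]\label{main}
Let $D$ be the untwisted positive Whitehead double of the right-handed trefoil, and put $D_2=D\# D$. The knots $M^n(D_2)$, $n\geq 1$, are a basis of an infinite-rank summand of $\mathcal{C}$.
\end{thm}

These knots have Alexander polynomial one, so they are topologically slice \cite{FQ90}. Thus $K=M(D_2)$ answers Question \ref{que}.

Chen's proof uses the homomorphisms $\varphi_j$ of \cite{DHST21}. To evaluate them he determines the local equivalence class of the knot Floer complex of $M^n(D_2)$ modulo $UV$, through an immersed-curve computation and a case analysis of standard complexes. The later satellite formulas of \cite{CH23,CZZ24} give other ways to compute the complex of a Mazur satellite. Our proof uses no such formula, and it neither needs nor recovers the local equivalence class. We evaluate the invariant $\Upsilon$ of Ozsv\'ath--Stipsicz--Szab\'o \cite{OSS17} at the points $2/(k+1)$, using three numbers attached to $M^n(D_2)$. Its $\tau$-invariant is $n+2$, by Ray's slice--Bennequin argument. Its torsion order is at most $n+1$, by crossing changes. Its $V_0$-invariant is at most $1$, by a homology cobordism of Cochran--Franklin--Hedden--Horn \cite{CFHH13}. The link between these numbers and $\Upsilon$ is Lemma \ref{key}, which holds for every knot and is proved by an elementary argument on cycles.

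Detecting summands through the changes of slope of $\Upsilon$ goes back to \cite{OSS17}, and the crossing change inequality for $\Upsilon$ was applied to Mazur satellites in \cite{FPR19}. We have not found Lemma \ref{key} in the literature, but it has close relatives. The identity $\Upsilon_K(t)=-\tau(K)t$ is known for small $t$ \cite{OSS17}, on an interval given by the concordance genus \cite{FPR19}, and, for closures of quasipositive braids, on an interval given by the number of strands \cite{FK17}. In a similar spirit, $\varphi_j(K)$ vanishes when $j$ exceeds the torsion order of $K$ \cite{DHST21}.

\paragraph*{\textbf{Organization.}} Section \ref{prelim} states the standard facts that we use. Section \ref{proof} proves Theorem \ref{main}, with the proof of Lemma \ref{key} postponed to Section \ref{keyproof}.

\section{Preliminaries}\label{prelim}
\subsection{The knot Floer complex and the torsion order}\label{complex}
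Let $\F=\Z/2\Z$, and let $C=CFK^\infty(K)$ be the knot Floer complex of $K\subset S^3$ \cite{OS04,Ras03}. It is a graded complex, free and finitely generated over $\F[U,U^{-1}]$. It has an $\F$-basis whose elements carry coordinates $(i,j)\in\Z^2$, and the differential increases neither coordinate. Multiplication by $U$ lowers both coordinates by $1$ and the grading by $2$. Up to filtered homotopy equivalence, $C$ is symmetric under exchanging $i$ and $j$, it can be chosen with $|i-j|\leq g(K)$ on all basis elements, and connected sum corresponds to tensor product. We write $C\{\cdots\}$ for the subcomplex or subquotient spanned by the basis elements satisfying the indicated conditions.

We have $H_*(C)\cong\F[U,U^{-1}]$ with $1$ in grading $0$. A \emph{generating cycle} is a cycle of grading $0$ that is nonzero in $H_0(C)$. Inclusion identifies $H_*(C\{i\leq p\})$ with the part of $H_*(C)$ in gradings at most $2p$. Hence the homology of the \emph{column} $C\{i=p\}$ is a single copy of $\F$, in grading $2p$. The invariant $\tau(K)$ is the least $c$ such that $C\{i=0,\,j\leq c\}$ contains a cycle generating the homology of the column $C\{i=0\}$. It is a homomorphism $\mathcal{C}\to\Z$ \cite{OS03b}.

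The \emph{torsion order} $\Ord(K)$ is the least $k\geq 0$ such that $U^k$ annihilates the torsion submodule of the $\F[U]$-module
\[
HFK^-(K)=\bigoplus_s H_*(C\{i\leq 0,\,j=s\}).
\]
Multiplying the $s$-th summand by $U^s$ and exchanging $i$ with $j$ identifies this module with $\bigoplus_q H_*(C\{i=0,\,j\leq q\})$. Here $U$ acts by the inclusions from level $q$ to level $q+1$, so the torsion classes are those that die in the whole column. All columns are translates of one another. Therefore, for $k\geq\Ord(K)$ and all $p,q$:
\begin{equation}\label{column}
\begin{gathered}
\text{a cycle of $C\{i=p,\,j\leq q\}$ that bounds in $C\{i=p\}$}\\
\text{already bounds in $C\{i=p,\,j\leq q+k\}$.}
\end{gathered}
\end{equation}

\begin{prop}[\cite{AE20,JMZ20}]\label{ord}
We have $\Ord(-K)=\Ord(K)$ and $\Ord(K\# J)=\max\{\Ord(K),\Ord(J)\}$. A crossing change alters $\Ord$ by at most one.
\end{prop}

The two equalities are the universal coefficient and K\"unneth theorems over $\F[U]$. The last assertion holds because a crossing change induces module maps on $HFK^-$ in both directions whose composites are multiplication by $U$ \cite[Proposition 6.1.1]{OSS15}.

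\subsection{The concordance invariants $h_k$ and $V_0$}
\begin{defn}
For an integer $k\geq 1$, let $h_k(K)$ be the least integer $c$ such that $C\{ki+j\leq c\}$ contains a generating cycle. Let $V_0(K)$ be the least integer $c$ such that $C\{i\leq c,\,j\leq c\}$ contains a generating cycle.
\end{defn}

Comparing the two regions gives
\begin{equation}\label{hV}
h_k(K)\leq (k+1)\,V_0(K).
\end{equation}
In Livingston's description of $\Upsilon$ \cite{Liv17}, the number $-\frac12\Upsilon_K(t)$ is the least $s$ such that $C\{(1-\frac t2)i+\frac t2 j\leq s\}$ contains a generating cycle. So
\[
h_k(K)=-\tfrac{k+1}{2}\,\Upsilon_K\!\left(\tfrac{2}{k+1}\right),
\]
and two basic properties of $\Upsilon$ take the following form.

\begin{prop}[Corollary 1.12 and Proposition 1.10 of \cite{OSS17}]\label{ups}
Each $h_k$ is a homomorphism $\mathcal{C}\to\Z$. If $K_-$ is obtained from $K_+$ by changing a positive crossing to a negative one, then $h_k(K_-)\leq h_k(K_+)$.
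\end{prop}

The invariant $V_0$ is determined by a correction term of the zero-surgery.

\begin{prop}[Proposition 4.12 of \cite{OS03a}; see Section 3 of \cite{HKMP19}]\label{V0}
We have $d_{1/2}(S^3_0(K))=\frac12-2V_0(K)$, and $d_{1/2}$ is invariant under smooth integral homology cobordism.
\end{prop}

\section{Proof of Theorem \ref{main}}\label{proof}
Write $K_n=M^n(D_2)$ for $n\geq 0$. The theorem follows from one formula.

\begin{thm}\label{formula}
For all $n\geq 0$ and $k\geq 1$, we have $h_k(K_n)=\min\{k+1,\,n+2\}$.
\end{thm}

Both the formula and its application use the following lemma.

\begin{lem}\label{key}
Let $K$ be any knot and let $k\geq 1$. If $k\geq\Ord(K)$, then $h_k(K)=\tau(K)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
For $m\geq 1$, consider the homomorphism
\[
\psi_m=2h_{m+1}-h_m-h_{m+2}\colon\mathcal{C}\to\Z.
\]
By Lemma \ref{key}, $\psi_m(K)=0$ whenever $m\geq\Ord(K)$. So the $\psi_m$ assemble into a homomorphism $\Psi\colon\mathcal{C}\to\bigoplus_{m\geq1}\Z$. By Theorem \ref{formula},
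\[
\psi_m(K_n)=2\min\{m,n\}-\min\{m-1,n\}-\min\{m+1,n\},
\]
which is $1$ if $m=n$ and $0$ otherwise. Thus $\Psi$ sends $K_1,K_2,\ldots$ to the standard basis. These knots are therefore linearly independent, and $\mathcal{C}$ is the direct sum of their span and $\ker\Psi$.
\end{proof}

\subsection{Proof of Theorem \ref{formula} assuming Lemma \ref{key}}
The crossing change at the clasp of $M$ shows that
\begin{equation}\label{crossing}
\text{$K_{n-1}$ is obtained from $K_n$ by changing one positive crossing.}
\end{equation}

\begin{lem}\label{three}
For every $n\geq 0$:
\begin{itemize}
\item[(1)] $\tau(K_n)=n+2$;
\item[(2)] $\Ord(K_n)\leq n+1$;
\item[(3)] $V_0(K_n)\leq 1$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Ray proved, using the slice--Bennequin inequality for $\tau$, that $\tau(M^n(K))=g(K)+n$ for every nontrivial knot $K$ having a Legendrian representative with $tb=2g(K)-1$ \cite[Main Theorem]{Ray15}. The genus one knot $D$ has a representative with $tb=1$ \cite{Rud95}. So the genus two knot $D_2$ has one with $tb=3$, and Ray's theorem applies.

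(2) One crossing change unknots $D$. By Proposition \ref{ord}, $\Ord(D_2)=\Ord(D)\leq 1$, and each of the $n$ crossing changes in \eqref{crossing} adds at most one.

(3) As $g(D)=1$, we may assume that $|i-j|\leq 1$ on $CFK^\infty(D)$. Choose generating cycles $a$ in the subcomplex $\{i\leq 0\}$ and $b$ in the subcomplex $\{j\leq 0\}$. Then $a$ lies in $\{i\leq 0,\,j\leq 1\}$ and $b$ lies in $\{i\leq 1,\,j\leq 0\}$. So $a\otimes b$ is a generating cycle for $D_2$ in $\{i\leq 1,\,j\leq 1\}$, and $V_0(D_2)\leq 1$.

If a pattern $P$ has winding number one and sends the unknot to the unknot, then $S^3_0(P(K))$ and $S^3_0(K)$ are smoothly integrally homology cobordant for every $K$ \cite[Corollary 2.2]{CFHH13}. Taking $P=M$, Proposition \ref{V0} gives $V_0(K_n)=V_0(D_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
If $k\geq n+1$, then $k\geq\Ord(K_n)$, and Lemma \ref{key} gives $h_k(K_n)=\tau(K_n)=n+2$. In particular, $h_k(K_{k-1})=k+1$ for every $k\geq1$. If $k\leq n$, then
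\[
k+1=h_k(K_{k-1})\leq h_k(K_n)\leq (k+1)\,V_0(K_n)\leq k+1.
\]
Here the first inequality comes from \eqref{crossing} and Proposition \ref{ups}, the second is \eqref{hV}, and the third is Lemma \ref{three}(3).
\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{keyproof}
The idea is to push a generating cycle to the left, one column at a time. Each push raises $j$ by at most $k$, so the cycle stays in its half-plane.

\begin{proof}
It is enough to prove that $\tau(K)\leq h_k(K)$. Indeed, $\Ord(-K)=\Ord(K)$ and both $\tau$ and $h_k$ are homomorphisms, so the same inequality for $-K$ is the reverse inequality for $K$.

Put $c=h_k(K)$. Let $p\geq 0$ be the least nonnegative integer such that $C\{ki+j\leq c,\ i\leq p\}$ contains a generating cycle $z$. Let $z_p$ be the sum of the terms of $z$ with $i=p$. It is a cycle of grading $0$ in $C\{i=p,\,j\leq c-kp\}$.

Suppose that $p>0$. The homology of the column $C\{i=p\}$ lies in grading $2p\neq 0$, so $z_p$ bounds in that column. By \eqref{column}, it is the boundary there of a chain $b$ of grading $1$ whose terms satisfy $i=p$ and $j\leq c-k(p-1)$. The differential of $C$ increases neither coordinate, so in $C$ we have
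\[
\partial b=z_p+r,\qquad r\in C\{i\leq p-1,\ j\leq c-k(p-1)\}.
\]
Every term of $r$ satisfies $ki+j\leq c$. Hence $z+\partial b=(z-z_p)+r$ is a generating cycle in $C\{ki+j\leq c,\ i\leq p-1\}$. This contradicts the choice of $p$.

Therefore $p=0$, and $z_0$ is a cycle in $C\{i=0,\,j\leq c\}$. If $z_0$ bounded in the column $C\{i=0\}$, then $z$ would be homologous to a cycle in $C\{i\leq -1\}$. This is impossible, because $H_0(C\{i\leq -1\})=0$. So $z_0$ generates the homology of the column, and $\tau(K)\leq c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE20} A.~Alishahi and E.~Eftekhary, \emph{Knot Floer homology and the unknotting number}, Geom. Topol. 24 (2020).

\bibitem{CZZ24} D.~Chen, I.~Zemke and H.~Zhou, \emph{L-space satellite operators and knot Floer homology}, arXiv:2412.05755.

\bibitem{Che19} W.~Chen, Ph.D. thesis, Michigan State University, 2019; as described in the introduction of \cite{Che20}.

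\bibitem{Che20} W.~Chen, \emph{An infinite-rank summand from iterated Mazur pattern satellite knots}, arXiv:2010.11277.

\bibitem{CH23} W.~Chen and J.~Hanselman, \emph{Satellite knots and immersed Heegaard Floer homology}, arXiv:2309.12297.

\bibitem{CFHH13} T.~D. Cochran, B.~D. Franklin, M.~Hedden and P.~D. Horn, \emph{Knot concordance and homology cobordism}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem{DHST21} I.~Dai, J.~Hom, M.~Stoffregen and L.~Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. 25 (2021).

\bibitem{FK17} P.~Feller and D.~Krcatovich, \emph{On cobordisms between knots, braid index, and the Upsilon-invariant}, Math. Ann. 369 (2017).

\bibitem{FPR19} P.~Feller, J.~Park and A.~Ray, \emph{On the Upsilon invariant and satellite knots}, Math. Z. 292 (2019).

\bibitem{FQ90} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

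\bibitem{HKMP19} M.~Hedden, M.~H. Kim, T.~E. Mark and K.~Park, \emph{Irreducible 3-manifolds that cannot be obtained by 0-surgery on a knot}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{JMZ20} A.~Juh\'asz, M.~Miller and I.~Zemke, \emph{Knot cobordisms, bridge index, and torsion in Floer homology}, J. Topol. 13 (2020).

\bibitem{Lev16} A.~S. Levine, \emph{Nonsurjective satellite operators and piecewise-linear concordance}, Forum Math. Sigma 4 (2016).

\bibitem{Liv17} C.~Livingston, \emph{Notes on the knot concordance invariant Upsilon}, Algebr. Geom. Topol. 17 (2017).

\bibitem{OSS15} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Grid homology for knots and links}, Math. Surveys Monogr. 208, Amer. Math. Soc., 2015.

\bibitem{OSS17} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. 315 (2017).

\bibitem{OS03a} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

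\bibitem{OS03b} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. 7 (2003).

\bibitem{OS04} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem{Ras03} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem{Ray15} A.~Ray, \emph{Satellite operators with distinct iterates in smooth concordance}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{Rud95} L.~Rudolph, \emph{An obstruction to sliceness via contact geometry and ``classical'' gauge theory}, Invent. Math. 119 (1995).

\end{thebibliography}
\end{document}
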